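# Compound Multiple Access Channels with Partial Cooperation: A Short Proof via Parity Checks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short, self-contained proof is given of the capacity theorem of Simeone, Gündüz, Poor, Goldsmith and Shamai for the two-user compound multiple access channel with a common message and conferencing decoders, when the outputs are physically degraded or the cooperation is unidirectional. The helping decoder writes the three messages side by side, cuts the resulting string into blocks as long as the link allows, and forwards the exclusive-or of the blocks. This one fixed map serves all four rate constraints, so that neither random binning nor a division of the link among the messages is needed. Achievability then reduces to Markov's inequality, and the converse to one chain of entropy inequalities. The argument is also shown to give the corresponding capacity regions for the Gaussian model and for conferencing encoders.

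## I. Introduction

Receivers in a wireless network often share a wire, or a second radio interface, over which they can exchange a limited number of bits. A receiver that has already decoded can use such a link to help one that has not. When several messages are in play, the helper faces a difficulty: it does not know which of them its partner is missing.

Links of this kind are known as conferencing links. They were studied between the encoders of a multiple access channel (MAC) in [2], [3], between the encoders of a compound MAC in [4], and between the decoders of a broadcast channel in [5] and, more recently, [6]. Simeone, Gündüz, Poor, Goldsmith and Shamai [1] considered a compound MAC with a common message and conferencing decoders. Their main theorem [1, Props. IV.1 and IV.2] gives its capacity region for physically degraded outputs and for unidirectional cooperation.

The proof in [1] follows the decode-and-bin strategy of [7]. It divides the link into three shares, bins each message at random, quotes the joint-typicality analysis of the MAC with a common message [2], [8], and finally takes a union over the shares. The later work [9], which approximates the Gaussian capacity region within one bit, also bins the decoded messages separately and at random.

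This work reproves the theorem of [1] without these steps. The observation is that, when the messages are written side by side, each of the four ways of confusing them is confined to a window of consecutive bits. Interleaved parity checks treat all such windows equally well. The contributions are as follows:

- Both cases of the theorem are proved in full (Secs. III and IV, Appendices A and B). The conference message is explicit, there are no typical sets, and no coding theorem or converse is quoted.
- The same proof gives the Gaussian capacity region with unidirectional cooperation (Sec. V).
- It also gives the capacity regions with conferencing at both the encoders and the decoders (Sec. VI).

The tools themselves are classical. The layered codebook is that of Slepian and Wolf [8], and the converse is a condensed form of the standard argument in [1], [2], [4]. The behavior of parity checks on bursts is well known from cyclic codes [10], and the use of parity bits as bin indices is discussed in [11]. The error analysis combines the random-coding union bound [12] with Markov's inequality, as Lomnitz and Feder [13] do for a single user. What we have not found elsewhere is the use of the window structure to replace the binning and link sharing in this theorem.

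## II. System Model and Main Definitions

The compound MAC with a common message and conferencing decoders (the CM channel) has finite alphabets and transition law $p^*(y_1,y_2|x_1,x_2)$. It is memoryless and is used $n$ times without feedback. Logarithms are to base two, and $a^+=\max\{a,0\}$.

For $i=0,1,2$, message $W_i$ is a uniform string of $b_i=\lfloor nR_i\rfloor$ bits, and the three messages are independent. We identify the triplet $W=(W_0,W_1,W_2)$ with the concatenated string $W_0W_1W_2$.

*Definition 1:* A code consists of two encoders, a conference of $K$ rounds and two decoders. Encoder $i=1,2$ maps $(W_0,W_i)$ to $X_i^n$. In round $k$, decoder $j=1,2$ sends a symbol from an alphabet $\mathcal V_{j,k}$, computed from $Y_j^n$ and the symbols it received in earlier rounds. The alphabets satisfy

$$
\sum_{k=1}^K\log|\mathcal V_{1,k}|\le nC_{12},\qquad \sum_{k=1}^K\log|\mathcal V_{2,k}|\le nC_{21}. \tag{1}
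$$

Each decoder then estimates $W$ from its output and all the symbols it has received.

*Definition 2:* Let $P_e$ be the probability that at least one estimate differs from $W$. A triplet $R=(R_0,R_1,R_2)$ is achievable if, for every $\varepsilon>0$ and all large $n$, some code with some number of rounds has $P_e\le\varepsilon$. The capacity region $\mathcal C_{CM}(C_{12},C_{21})$ is the closure of the set of achievable triplets.

The arXiv version of [1] prints (1) without logarithms and gives the decoders smaller ranges. We follow the reading used in its error probability and in its proofs. The two cases of interest are:

- **(a) Physically degraded channel:** $(X_1X_2)-Y_1-Y_2$ is a Markov chain, and $C_{21}$ is arbitrary.
- **(b) Unidirectional cooperation:** $C_{21}=0$, and the channel is arbitrary.

## III. Preliminaries and an Outer Bound

Consider the joint distributions

$$
p(u)\,p(x_1|u)\,p(x_2|u)\,p^*(y_1,y_2|x_1,x_2), \tag{2}
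$$

where $U$ takes finitely many values. Write $X_0=U$ and $X=(X_0,X_1,X_2)$. Throughout, $S$ ranges over the four sets

$$
\{1\},\quad\{2\},\quad\{1,2\},\quad\{0,1,2\},
$$

and $S^c$ is the complement of $S$ in $\{0,1,2\}$. A subscript $S$ denotes a subvector for random variables and a sum for rates and lengths, so that $R_S=\sum_{i\in S}R_i$. Define

$$
I_j(S)=I(X_S;Y_j|X_{S^c})=H(Y_j|X_{S^c})-H(Y_j|X). \tag{3}
$$

With $c_1=0$ and $c_2=C_{12}$, let $\mathcal R(C_{12})$ be the set of nonnegative triplets for which some distribution (2) satisfies

$$
R_S\le I_j(S)+c_j\qquad\text{for } j=1,2 \text{ and all four sets } S. \tag{4}
$$

*Remark III.1:* The region $\mathcal R(C_{12})$ is closed. To see this, attach to each product distribution on the inputs the vector listing its probabilities and the six numbers $I(X_1;Y_j|X_2)$, $I(X_2;Y_j|X_1)$, $I(X_1X_2;Y_j)$, $j=1,2$. These vectors form a compact set in finite dimension, so their convex hull is compact. Averaging over $U$ produces exactly the points of this hull. The eight numbers $I_j(S)$ are continuous functions of the average, since six are coordinates and the other two depend only on $p(x_1,x_2)$.

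**Proposition III.1.** In cases (a) and (b), $\mathcal C_{CM}(C_{12},C_{21})\subseteq\mathcal R(C_{12})$.

*Proof:* See Appendix A. ∎

## IV. Capacity Region with Degraded Outputs or a One-Way Link

We first describe the conference message. Given a binary string $w$ and an integer $\ell\ge1$, cut $w$ into blocks of $\ell$ bits, padding the last with zeros. Let $\varphi_\ell(w)$ be the bitwise exclusive-or of these blocks. Let $\varphi_0(w)$ be the empty string.

**Lemma IV.1.** Fix a string $w$ and a window of $b$ consecutive positions. At most $2^{b-\ell}$ strings $w'\ne w$ agree with $w$ outside the window and satisfy $\varphi_\ell(w')=\varphi_\ell(w)$.

*Proof:* The first $\min\{b,\ell\}$ positions of the window enter different parity bits. The bits of $w'$ in these positions are therefore determined by its other bits and by $\varphi_\ell(w)$. This leaves at most $2^{(b-\ell)^+}$ strings, one of which is $w$, and $2^{(b-\ell)^+}-1\le2^{b-\ell}$. ∎

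Each of the four sets $S$ consists of consecutive indices, so $W_S$ occupies a window of $W$. The same $\ell$ parity bits thus remove $\ell$ bits of ambiguity from any one of $W_1$, $W_2$, $W_1W_2$ and $W_0W_1W_2$, or all of the ambiguity if there is less. This is why the full link capacity appears in each of the four bounds below.

**Proposition IV.2.** In cases (a) and (b), $\mathcal C_{CM}(C_{12},C_{21})=\mathcal R(C_{12})$. Explicitly, the capacity region is the union over the distributions (2) of the nonnegative triplets satisfying

$$
\begin{aligned}
R_1&\le\min\{I(X_1;Y_1|X_2U),\ I(X_1;Y_2|X_2U)+C_{12}\},\\
R_2&\le\min\{I(X_2;Y_1|X_1U),\ I(X_2;Y_2|X_1U)+C_{12}\},\\
R_1+R_2&\le\min\{I(X_1X_2;Y_1|U),\ I(X_1X_2;Y_2|U)+C_{12}\},\\
R_0+R_1+R_2&\le\min\{I(X_1X_2;Y_1),\ I(X_1X_2;Y_2)+C_{12}\}.
\end{aligned}
$$

It is achieved in one round, in which decoder 1 sends $\varphi_{\lfloor nC_{12}\rfloor}$ of its estimate.

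*Proof:* The converse is Proposition III.1. For achievability, see Appendix B. ∎

*Remark IV.1:* Exchanging the decoders covers the chain $(X_1X_2)-Y_2-Y_1$ and the case $C_{12}=0$. In [1] the region is denoted $\mathcal C_{CM-out}(C_{12},0)$ and has additional constraints with $Y_1Y_2$ in place of $Y_1$. These follow from the constraints with $Y_1$ alone. Proposition IV.2 therefore contains both Propositions IV.1 and IV.2 of [1].

*Remark IV.2:* With separate bin indices, as in [1], the shares of the link must be adapted to the rate triplet. For instance, the private messages need shares of at least $(R_1-I_2(\{1\}))^+$ and $(R_2-I_2(\{2\}))^+$. That these fit in the link rests on the further inequality $I_2(\{1,2\})\le I_2(\{1\})+I_2(\{2\})$, a step left implicit there.

One could avoid the shares by hashing the whole triplet at random, in the spirit of [14], [15]. That still requires a second random ensemble, to be drawn, averaged over and fixed. Lemma IV.1 gives the same count for every message with no averaging. Its map does not depend on the channel, the codebook or the individual rates.

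## V. Gaussian Compound MAC

We now let $Y_j=\gamma_{1j}X_1+\gamma_{2j}X_2+Z_j$, with gains $\gamma_{ij}\ge0$ and independent standard Gaussian noises. The power of encoder $i$, averaged as usual over the block and the messages, is at most $P_i$. For $0\le P_i'\le P_i$, define

$$
s_j(S)=\sum_{i\in S\setminus\{0\}}\gamma_{ij}^2P_i'+\mathbf 1\{0\in S\}\Big(\sum_{i=1}^2\gamma_{ij}\sqrt{P_i-P_i'}\Big)^2 .
$$

The following is the capacity result of [1, Prop. VI.6].

**Proposition V.1.** If $C_{21}=0$, the Gaussian capacity region is the union over $P_1',P_2'$ of the nonnegative triplets satisfying

$$
R_S\le\tfrac12\log\big(1+s_j(S)\big)+c_j\qquad\text{for all } j \text{ and } S. \tag{5}
$$

A symmetric statement holds if $C_{12}=0$.

*Proof:* See Appendix C. ∎

## VI. Conferencing Encoders and Decoders

In the last model there is no common message, and encoder $i$ initially knows only $W_i$. Before transmitting, the encoders hold a conference of any number of rounds, with link capacities $\bar C_{12}$ and $\bar C_{21}$ defined as in (1). Each symbol is a function of the sender's message and the symbols it has received. Both decoders must recover $(W_1,W_2)$. Set $R_{12}=\min\{R_1,\bar C_{12}\}$, $R_{21}=\min\{R_2,\bar C_{21}\}$ and

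$$
R'=(R_0',R_1',R_2')=(R_{12}+R_{21},\ R_1-R_{12},\ R_2-R_{21}).
$$

The reduction of Willems [2] then recovers [1, Props. VII.2 and VII.3].

**Proposition VI.1.** In cases (a) and (b), a pair $(R_1,R_2)$ belongs to the capacity region if and only if $R'\in\mathcal R(C_{12})$.

*Proof:* See Appendix D. ∎

## VII. Conclusions

In the cases considered here, a decoder can help its partner optimally without knowing which messages are missing and without allocating its link among them. A fixed set of parity checks suffices, because every error pattern of the two-user MAC with a common message lies in a window of the message string. The inner bounds and constant-gap results of [1] for general bidirectional cooperation have not been revisited. A possible extension is to three or more private messages, where some error patterns are not windows and a different map would be needed.

## Appendix A: Proof of Proposition III.1

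Take a code with $P_e\le\varepsilon$. Let $T$ be uniform on $\{1,\dots,n\}$ and independent of everything else, and set

$$
U=(W_0,T),\qquad X_i=X_{i,T},\qquad Y_j=Y_{j,T}.
$$

These variables have a distribution of the form (2), because $W_1$ and $W_2$ are independent given $W_0$, and $X_i^n$ is a function of $(W_0,W_i)$.

For each of the four sets $S$, the variable $X_{S^c}$ is a function of $(W_{S^c},T)$. Hence

$$
H(Y_j^n|W_{S^c})\le nH(Y_j|W_{S^c},T)\le nH(Y_j|X_{S^c}).
$$

Since the channel is memoryless, $H(Y_j^n|W)=nH(Y_j|X)$. Subtracting and using (3) gives

$$
I(W;Y_j^n|W_{S^c})\le nI_j(S). \tag{6}
$$

Let $V$ denote all the conference symbols received by decoder $j$. Then

$$
I(W;V|Y_j^n)\le nc_j. \tag{7}
$$

For $j=2$ this follows from (1). For $j=1$ in case (b), $V$ is constant. For $j=1$ in case (a), $V$ is a function of $(Y_1^n,Y_2^n)$, and $I(W;Y_2^n|Y_1^n)=0$.

Combining (6), (7) and Fano's inequality, we obtain

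$$
\begin{aligned}
nR_S-3&\le H(W|W_{S^c})\\
&\le I(W;Y_j^n|W_{S^c})+H(W|Y_j^n)\\
&=I(W;Y_j^n|W_{S^c})+I(W;V|Y_j^n)+H(W|Y_j^n,V)\\
&\le nI_j(S)+nc_j+1+\varepsilon n(R_0+R_1+R_2).
\end{aligned} \tag{8}
$$

Thus a single distribution satisfies all eight inequalities (4) up to $\delta=4/n+\varepsilon(R_0+R_1+R_2)$. The triplet with entries $(R_i-\delta)^+$ therefore lies in $\mathcal R(C_{12})$. As $\delta$ can be made arbitrarily small and the region is closed, the claim follows. ∎

## Appendix B: Proof of Proposition IV.2

Fix a distribution (2) and a triplet $R$ satisfying (4). By replacing $R$ with $\theta R$, where $0<\theta<1$ is arbitrary, we may assume that (4) is strict whenever $R_S>0$. Of the message lengths we use only that $b_i/n\to R_i$, and that $b_i=0$ if $R_i=0$. Put $\ell_j=\lfloor nc_j\rfloor$.

*Encoding:* Draw the words $u^n(w_0)$ independently, with i.i.d. letters from $p(u)$. Given these, draw the words $x_i^n(w_0,w_i)$ independently from $\prod_t p(x_{i,t}|u_t(w_0))$. Encoder $i$ sends $x_i^n(w_0,w_i)$. Write

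$$
\mathbf x(w)=\big(u^n(w_0),\ x_1^n(w_0,w_1),\ x_2^n(w_0,w_2)\big).
$$

*Decoding:* Decoder 1 chooses a string $\hat w$ maximizing $p(y_1^n|\mathbf x(\hat w))$ and sends $\varphi_{\ell_2}(\hat w)$. Decoder 2 chooses a string $w'$ maximizing $p(y_2^n|\mathbf x(w'))$ among those with the received parity bits.

*Analysis of the probability of error:* Suppose $w$ is sent. Fix $j$, and write $\mathbf X=\mathbf x(w)$ and $\mathbf Y=Y_j^n$. Call $w'\ne w$ a *rival* at decoder $j$ if

$$
\varphi_{\ell_j}(w')=\varphi_{\ell_j}(w)\qquad\text{and}\qquad p(\mathbf Y|\mathbf x(w'))\ge p(\mathbf Y|\mathbf X).
$$

If neither decoder has a rival, then decoder 1 is correct, it sends the correct parity bits, and decoder 2 is correct as well.

Give $w'\ne w$ the type $S=\{0,1,2\}$ if $w_0'\ne w_0$, and otherwise the type $S=\{i:w_i'\ne w_i\}$. A string of type $S$ agrees with $w$ outside a window of $b_S$ positions. By Lemma IV.1, at most $2^{b_S-\ell_j}$ strings of type $S$ meet the first condition for a rival.

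For the second condition, condition on $(\mathbf X,\mathbf Y)$. The components of $\mathbf x(w')$ outside $S$ equal $\mathbf X_{S^c}$, while those in $S$ are a fresh sample from $\prod_t p(x_{S,t}|X_{S^c,t})$. The conditional mean of $p(\mathbf Y|\mathbf x(w'))$ is therefore $p(\mathbf Y|\mathbf X_{S^c})$. By Markov's inequality, the second condition has conditional probability at most $2^{-\Lambda}$, where

$$
\Lambda=\log\frac{p(\mathbf Y|\mathbf X)}{p(\mathbf Y|\mathbf X_{S^c})}.
$$

The union bound now gives

$$
\Pr[\text{decoder } j \text{ has a rival of type } S]\le E\big[\min\{1,\ 2^{\,b_S-\ell_j-\Lambda}\}\big]. \tag{9}
$$

If $R_S=0$, there are no strings of type $S$. Otherwise, since $\Lambda$ is a sum of $n$ i.i.d. terms of mean $I_j(S)$, the law of large numbers gives

$$
\frac{b_S-\ell_j-\Lambda}{n}\longrightarrow R_S-c_j-I_j(S)<0
$$

in probability. The right-hand side of (9) then tends to zero by bounded convergence, and it does not depend on $w$. Summing over the eight pairs $(j,S)$ shows that the average of $P_e$ over the codebooks tends to zero. For each $n$, some codebook does at least as well as the average. ∎

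## Appendix C: Proof of Proposition V.1

*Converse:* Appendix A, with differential entropies for the outputs, gives (4) up to $\delta$ for a distribution of the form (2) with $E[X_i^2]\le P_i$. As in the single-receiver problem of [3], it remains to compare this distribution with a Gaussian one.

Put $m_i=E[X_i|U]$ and $P_i'=E[(X_i-m_i)^2]$, so that $E[m_i^2]\le P_i-P_i'$. The two residuals $X_i-m_i$ are uncorrelated with each other and with every function of $U$. For $S\subseteq\{1,2\}$, the output $Y_j$ is a function of $X_{S^c}$ plus

$$
Z_j+\sum_{i\in S}\gamma_{ij}(X_i-m_i),
$$

which has power $1+s_j(S)$. For $S=\{0,1,2\}$, the triangle inequality applied to $\gamma_{1j}m_1+\gamma_{2j}m_2$ gives $E[Y_j^2]\le1+s_j(S)$.

Since the Gaussian law maximizes entropy at a given power, $I_j(S)\le\frac12\log(1+s_j(S))$ in all four cases. The union of the regions (5) is closed because $(P_1',P_2')$ ranges over a compact set, so the converse ends as in Appendix A.

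*Achievability:* As before, assume that (5) is strict whenever $R_S>0$. With $U,G_1,G_2$ independent and standard Gaussian, take

$$
X_i=\lambda\big(\sqrt{P_i-P_i'}\,U+\sqrt{P_i'}\,G_i\big).
$$

Then $I_j(S)=\frac12\log(1+\lambda^2s_j(S))$, and we choose $\lambda<1$ close enough to one to preserve the strict inequalities. Appendix B applies with output densities in place of probabilities, so $P_e\to0$ in mean over the codebooks.

The power of each word of encoder $i$ has the same distribution and converges in mean to $\lambda^2P_i$. By the triangle inequality, so does its average over the messages. With probability tending to one, the codebook therefore meets both power constraints and has $P_e\le\varepsilon$. ∎

## Appendix D: Proof of Proposition VI.1

*Converse:* Let $W_0$ be the transcript of the encoders' conference, and put $W=(W_0,W_1,W_2)$. Then $X_i^n$ is a function of $(W_0,W_i)$. Consistency with a given transcript imposes one condition on $w_1$ and a separate condition on $w_2$. The messages are thus uniform on a product set, and hence independent, given $W_0$.

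Given $W_2$, the transcript is determined by the symbols sent by encoder 1. It follows that

$$
H(W_1|W_0)=H(W_1|W_0,W_2)=H(W_1|W_2)-H(W_0|W_2)\ge nR_1-1-n\bar C_{12}.
$$

As entropy is nonnegative, $H(W_1|W_0)\ge nR_1'-1$, and likewise $H(W_2|W_0)\ge nR_2'-1$. Also $H(W)\ge n(R_1+R_2)-2$. By conditional independence, these bounds give $H(W|W_{S^c})\ge nR_S'-3$ for all four sets $S$.

Finally, $W$ is a function of $(W_1,W_2)$, so it takes at most $2^{n(R_0'+R_1'+R_2')}$ values and is recovered whenever the messages are. Appendix A now applies with $R'$ in place of $R$, and shows that $R'\in\mathcal R(C_{12})$. The conclusion passes to the closure because $R'$ is continuous in $(R_1,R_2)$.

*Achievability:* Fix $0<\theta<1$. Encoder 1 reveals $\lfloor n\theta R_{12}\rfloor$ of its $\lfloor n\theta R_1\rfloor$ bits to encoder 2, and encoder 2 acts symmetrically. Treat the revealed bits as a common message and the remaining bits as private messages. The three lengths, divided by $n$, tend to $\theta R_i'$, and each is zero if $R_i'=0$. By Appendix B, the pair $(\theta R_1,\theta R_2)$ is achievable. Let $\theta\to1$. ∎
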